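\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\begin{document}
\title{Quadratic Factors of $f(X)-g(Y)$\\ via Leading Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives an elementary proof of the classification of the polynomials
$f(X)-g(Y)$ with a quadratic factor. The classification is due to Bilu
\cite{Bilu} in characteristic $0$, and to Kulkarni, M\"uller and Sury
\cite{KMS} in general. The proof in \cite{KMS}, the simplest one we know of,
rests on L\"uroth's Theorem, Galois theory, the dihedral subgroups of
$\mathrm{PGL}_2$, and a descent to the ground field. Here we start from the
factor $q$ instead. Its leading form shows that $\deg f$ is a multiple of a
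certain number $n$. Then we write down a multiple $f_1(X)-g_1(Y)$ of $q$ of
degree $n$, and subtract powers of $f_1$ and $g_1$ from $f$ and $g$ until
nothing is left. Along the way, two hypotheses and three of the cases in
\cite{KMS} turn out to be unnecessary.

That one pair $f_1,g_1$ accounts for all multiples of $q$ with separated
variables goes back to Fried and MacRae \cite{FM}. Closest to our method is the
work of Buchacher, Kauers and Pogudin \cite[Theorem 3.5]{BKP}, who use Galois
theory to show that in characteristic $0$ the leading form of $q$ determines
the degree of this pair. The much harder question of when $f(X)-g(Y)$ is
reducible was recently answered in characteristic $0$ in \cite{BKN}. None of
these results is used below.

Throughout, $K$ is a field of characteristic $p\ge0$ with algebraic closure
$\bar K$, and $D_n(X,a)$ is the Dickson polynomial of Definition
\ref{D:dickson}. Our version of \cite[Theorem 1.1]{KMS} is

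\begin{Theorem}\label{T:1}
  For non-constant $f,g\in K[X]$, the polynomial $f(X)-g(Y)$ has a factor of
  degree $1$ or $2$ in $K[X,Y]$ if and only if $f=\Phi\circ f_1$ and
  $g=\Phi\circ g_1$, where $\Phi,f_1,g_1\in K[X]$ and the pair $f_1,g_1$ is of
  one of two kinds:
  \begin{itemize}
  \item[(a)] $f_1$ and $g_1$ have degree at most $2$.
  \item[(b)] $p\ne2$, and
    \[
    f_1(X)=D_n(X+\beta,a),\qquad
    g_1(X)=-D_n\bigl((\alpha X+\gamma)(\xi+1/\xi),a\bigr),
    \]
    where $\alpha,\beta,\gamma,a\in K$, $n\ge4$ is a power of $2$, and $\xi$
    is a primitive $2n$-th root of unity with $\xi^2+1/\xi^2\in K$.
  \end{itemize}
\end{Theorem}

It follows from a result which keeps track of the given factor, and which
sharpens \cite[Theorem 1.2]{KMS}.

\begin{Theorem}\label{T:2}
  Suppose that $f,g\in K[X]$ are non-constant, and that $q\in K[X,Y]$ has
  degree $2$ and divides $f(X)-g(Y)$. Then $f=\Phi\circ f_1$ and
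  $g=\Phi\circ g_1$, where $\Phi,f_1,g_1\in K[X]$, the polynomial
  $f_1(X)-g_1(Y)$ is a multiple of $q$, and we are in one of these cases:
  \begin{itemize}
  \item[(a)] $q=f_1(X)-g_1(Y)$, so $\max(\deg f_1,\deg g_1)=2$.
  \item[(b)] $f_1(X)=h(X+\delta)$ and $g_1(X)=f_1(\alpha X+\beta)$ with
    $\alpha,\beta,\delta\in K$, where for some $a\in K$
    \begin{itemize}
    \item[(i)] $h(X)=D_n(X,a)$, with $n\ge3$ odd, $p\nmid n$, and
      $\zeta+1/\zeta\in K$ for a primitive $n$-th root of unity $\zeta$, or
    \item[(ii)] $h(X)=X^p-aX$, with $p\ge3$, or
    \item[(iii)] $h(X)=X^p-2aX^{\frac{p+1}{2}}+a^2X$, with $p\ge3$.
    \end{itemize}
  \item[(c)] $f_1(X)=D_n(X+\beta,a)$ and
    $g_1(X)=-D_n\bigl((\alpha X+\gamma)(\xi+1/\xi),a\bigr)$, where
    $\alpha,\beta,\gamma,a\in K$, $n\ge4$ is even, $p\nmid n$, and $\xi$ is a
    primitive $2n$-th root of unity with $\xi^2+1/\xi^2\in K$.
  \end{itemize}
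\end{Theorem}

In contrast to \cite{KMS}, the factor $q$ may be reducible, and $f$ and $g$ may
both be polynomials in $X^p$. So the reduction step \cite[Theorem 1.3]{KMS} is
no longer required; we come back to it in Remark \ref{R:frob}.

\begin{Remark}
  We compare the statements with those in the arXiv version of \cite{KMS}.

  (1) Our case (b)(iii) is case (b)(iv) there. The cases (b)(iii), (b)(v) and
  (d) of \cite[Theorem 1.2]{KMS} can be omitted. For instance, the factor
  $X^2+X+Y^2+Y+a$ which illustrates (b)(v) in \cite[Remark 1.4]{KMS} has no
  term $XY$, and we will see that every such factor falls under (a).

  (2) The argument of $D_n$ in $g_1$ is printed in \cite{KMS} as
  $\alpha X+\gamma(\xi+1/\xi)$. The additional parentheses agree with what the
  proof of \cite[Proposition 2.10]{KMS} yields, and they are necessary. Over
  $\mathbb Q$ we have
  \[
  X^4+4Y^4=(X^2+2XY+2Y^2)(X^2-2XY+2Y^2).
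  \]
  Here the quotient of the leading coefficients of $g$ and $f$ is $-4$, while
  the printed lists would force it to be a rational square or the negative of
  a rational fourth power.

  (3) The assumption that $f$ and $g$ are non-constant is made tacitly in
  \cite{KMS}. It cannot be dropped, as $f=(X^2+1)(X^3+2)$, $g=0$ over
  $\mathbb Q$ shows.
\end{Remark}

\section{Preparation}
\begin{Definition}
  Given $q\in K[X,Y]$, a \emph{$q$-pair} is a pair $(F,G)$ of polynomials in
  $K[X]$ with $F(X)\equiv G(Y)\pmod q$. The \emph{leading form} of a nonzero
  polynomial is its homogeneous part of highest degree.
\end{Definition}

For polynomials over $K$, divisibility over $\bar K$ is the same as
divisibility over $K$, so the congruence may be checked in $\bar K[X,Y]$.

\begin{Lemma}\label{L:subtract}
  Suppose that $X$ occurs in $q$, and let $(f_1,g_1)$ be a $q$-pair with
  $n=\deg f_1\ge1$. If $n$ divides $\deg F$ for all $q$-pairs $(F,G)$ with $F$
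  non-constant, then every $q$-pair equals $(\Phi\circ f_1,\Phi\circ g_1)$ for
  some $\Phi\in K[X]$.
\end{Lemma}
\begin{proof}
  Let $(F,G)$ be a $q$-pair. If $F$ is constant, then $F-G(Y)$ is a multiple
  of $q$ in which $X$ does not occur, so $G=F$ and we take $\Phi=F$. Otherwise
  $\deg F=mn$, and $F-cf_1^m$ has smaller degree for a suitable $c\in K$. As
  $(F-cf_1^m,G-cg_1^m)$ is a $q$-pair again, we are done by induction.
\end{proof}

The divisibility hypothesis will come from the next observation. For
characteristic $0$ compare \cite[Proposition 3.2 and Lemma 3.3]{BKP}.

\begin{Lemma}\label{L:lead}
  Suppose that $q$ has degree $2$ and that both variables occur in its leading
  form. Let $(F,G)$ be a $q$-pair with $N=\deg F\ge1$. Then the leading form
  of $q$ is a constant times $(X-\lambda Y)(X-\mu Y)$, where
  $\lambda,\mu\in\bar K^\times$ and $\lambda^N=\mu^N$. If $\lambda=\mu$, then
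  $p>0$ and $p$ divides $N$.
\end{Lemma}
\begin{proof}
  The leading form of $q$ divides that of $F(X)-G(Y)$. So both variables occur
  in the latter, which therefore is a constant times $X^N-cY^N$ with $c\ne0$.
  Hence the leading form of $q$ has the stated shape, with
  $(T-\lambda)(T-\mu)$ dividing $T^N-c$. Thus $\lambda^N=c=\mu^N$. If
  $\lambda=\mu$, then differentiating gives $N\lambda^{N-1}=0$.
\end{proof}

\begin{Definition}\label{D:dickson}
  The Dickson polynomials $D_n=D_n(X,a)$ are given by $D_0=2$, $D_1=X$ and
  $D_{n+1}=XD_n-aD_{n-1}$. By induction, $D_n$ is monic of degree $n$ for
  $n\ge1$, it contains only powers $X^j$ with $j\equiv n\pmod 2$, and
  \begin{equation}\label{E:dickson}
    D_n(U+V,UV)=U^n+V^n.
  \end{equation}
  This identity implies $D_{ml}(X,a)=D_m(D_l(X,a),a^l)$.
\end{Definition}

The following factor is classical, see \cite[Prop.~1.7]{Turnwald} and
\cite[Prop.~3.1]{Bilu}.

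\begin{Lemma}\label{L:dickson}
  Let $a\in K$ and $\omega\in\bar K^\times$, with $\omega^2\ne1$ and
  $\omega^n=\pm1$. Put $\tau=\omega+1/\omega$. Then
  $Q=X^2-\tau XY+Y^2+(\tau^2-4)a$ divides $D_n(X,a)-\omega^nD_n(Y,a)$ in
  $\bar K[X,Y]$.
\end{Lemma}
\begin{proof}
  As $\omega\ne1/\omega$, there are linear forms $U,V$ with $X=U+V$ and
  $Y=\omega U+V/\omega$. Substituting gives $Q=(\omega-1/\omega)^2(a-UV)$. So
  $UV\equiv a$ modulo $Q$, and \eqref{E:dickson} yields
  $D_n(X,a)\equiv U^n+V^n$ and $D_n(Y,a)\equiv\omega^n(U^n+V^n)$.
\end{proof}

\section{Proof of the Theorems}
\subsection{Proof of Theorem \ref{T:2}}
Both variables occur in every non-constant factor $q$ of $f(X)-g(Y)$. For if
$q\in K[X]$, say, then a root $\theta\in\bar K$ of $q$ would give
$g(Y)=f(\theta)$.

\medskip\noindent\emph{Case 1: $q$ has no term $XY$.} Write
$q=f_1(X)-g_1(Y)$. By symmetry we may assume $\deg f_1\le\deg g_1$. We obtain
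(a) once we have checked the hypothesis of Lemma \ref{L:subtract}. There is
nothing to check if $\deg f_1=1$. If $\deg f_1=\deg g_1=2$, then Lemma
\ref{L:lead} applies with $\mu=-\lambda$, and shows that $N$ is even: for
$p\ne2$ because $(-1)^N=1$, and for $p=2$ because $\lambda=\mu$.

\medskip
In the remaining cases $q$ has a term $XY$. Apply Lemma \ref{L:lead} to
$(f,g)$, and scale $q$ so that its leading form is
\[
X^2-sXY+rY^2=(X-\lambda Y)(X-\mu Y),\qquad r,s\in K^\times.
\]
If $\lambda\ne\mu$, then $\zeta=\lambda/\mu$ is a root of unity, and we let $n$
be its order. If $\lambda=\mu$, then $p>0$, and we let $n=p$. By Lemma
\ref{L:lead}, $n$ divides $\deg F$ for all $q$-pairs $(F,G)$ with $F$
non-constant. So by Lemma \ref{L:subtract} \emph{it suffices to exhibit one
$q$-pair $(f_1,g_1)$ as in (b) or (c) with $\deg f_1=n$.}

\medskip\noindent\emph{Case 2: $\lambda\ne\mu$.} Being the order of a root of
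unity, $n$ is not divisible by $p$. Also $n\ge3$, since $\lambda+\mu=s\ne0$.
Choose $\omega$ with $\omega^2=\zeta$. For odd $n$ we take
$\omega=\zeta^{(n+1)/2}$, so $\omega^n=1$. For even $n$ either choice has order
$2n$, so $\omega^n=-1$. Put $\tau=\omega+1/\omega$ and $\rho=\lambda/\omega$.
Then $\lambda=\rho\omega$ and $\mu=\rho/\omega$, hence
\[
s=\rho\tau,\qquad r=\rho^2,\qquad \tau^2=s^2/r\in K^\times,\qquad
\zeta+1/\zeta=\tau^2-2\in K.
\]
Next we remove the linear terms of $q$ by a translation $x=X+b$, $y=Y+c$ with
$b,c\in K$. This is possible in every characteristic, because it amounts to two
linear equations for $b,c$ with determinant $4r-s^2=-(\lambda-\mu)^2\ne0$. As
$\tau^2-4=(\lambda-\mu)^2/r\in K^\times$, there is $a\in K$ with
\[
q=x^2-\tau x(\rho y)+(\rho y)^2+(\tau^2-4)a.
\]
By Lemma \ref{L:dickson}, $q$ divides $f_1(X)-g_1(Y)$, where
\[
f_1(X)=D_n(X+b,a),\qquad g_1(X)=\omega^nD_n(\rho(X+c),a).
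\]
If $n$ is odd, then $\tau=D_{(n+1)/2}(\zeta+1/\zeta,1)\in K$ by
\eqref{E:dickson}. So $\rho=s/\tau\in K$, and we have (b)(i). If $n$ is even,
then $g_1\in K[X]$ because $\rho^2\in K$. Since $\rho=(r/s)\tau$, we have (c)
with $\xi=\omega$, $\alpha=r/s$, $\beta=b$ and $\gamma=\alpha c$.

\medskip\noindent\emph{Case 3: $\lambda=\mu$.} From $2\lambda=s\ne0$ we see
that $n=p=2m+1$ is odd, and that $\lambda\in K$. Put $W=\lambda Y+c-X$, where
$c\in K$ is chosen so that the monomial $Y$ has the same coefficient in $W^2$
and in $q$. Then $q=W^2-\ell(X)$ with $\ell\in K[X]$ of degree at most $1$.

If $\ell=e$ is constant, put $h(X)=X^p-e^mX$. Then
\[
h(\lambda Y+c)-h(X)=h(W)=W(W^{2m}-e^m)
\]
is a multiple of $q=W^2-e$, and we have (b)(ii).

Otherwise write $\ell(X)=4e(X+\delta)$ with $e\in K^\times$, $\delta\in K$, and
put $Z=W/(2e)$. Modulo $q$ we get
\[
X+\delta\equiv eZ^2,\qquad
(\lambda Y+c+e)+\delta=(X+\delta)+W+e\equiv e(Z+1)^2.
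\]
The polynomial $h(X)=X(X^m-e^m)^2$ satisfies $h(eZ^2)=e^p(Z^p-Z)^2$, an
identity which for $e=1$ is also used in \cite{KMS}. The right hand side does
not change if $Z$ is replaced by $Z+1$. So $f_1(X)=h(X+\delta)$ and
$g_1(X)=f_1(\lambda X+c+e)$ form a $q$-pair, and we have (b)(iii) with
$a=e^m$.\qed

\subsection{Proof of Theorem \ref{T:1}}
Let $q$ be a factor of $f(X)-g(Y)$ of degree $1$ or $2$. If $q$ is linear, then
$q=f_1(X)-g_1(Y)$ with $\deg f_1=\deg g_1=1$, and Lemma \ref{L:subtract} gives
(a). Otherwise we go through the cases of Theorem \ref{T:2}. Case (a) there
gives (a). So does case (b), for then $g(X)=f(\alpha X+\beta)$, and we may take
$f$ itself as $\Phi$.

In case (c) put $\tau=\xi+1/\xi$, so $\tau^2\in K$. Write $n=ml$ with $m$ odd
and $l\ge2$ a power of $2$. As $\Psi(X)=D_m(X,a^l)$ is an odd polynomial, we
have $f_1=\Psi\circ f_2$ and $g_1=\Psi\circ g_2$, where
\[
f_2(X)=D_l(X+\beta,a),\qquad g_2(X)=-D_l((\alpha X+\gamma)\tau,a)
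\]
both lie in $K[X]$. Replace $\Phi,f_1,g_1$ by $\Phi\circ\Psi,f_2,g_2$. For
$l=2$ this gives (a). For $l\ge4$ consider the primitive $2l$-th root of unity
$\eta=\xi^m$. Since $m$ is odd, $\eta+1/\eta=D_m(\tau,1)=\kappa\tau$ with
$\kappa\in K$, and $\kappa\ne0$ because $\eta^2\ne-1$. Thus
$\eta^2+1/\eta^2=\kappa^2\tau^2-2\in K$, and (b) holds with
$l,\eta,\alpha/\kappa,\gamma/\kappa$ in place of $n,\xi,\alpha,\gamma$.

For the converse, recall that $f_1(X)-g_1(Y)$ divides
$\Phi(f_1(X))-\Phi(g_1(Y))$. This settles (a). In case (b) put $x=X+\beta$,
$y=\alpha Y+\gamma$ and $\tau=\xi+1/\xi$. By Lemma \ref{L:dickson},
$f_1(X)-g_1(Y)$ has the factor $x^2-\tau^2xy+\tau^2y^2+(\tau^2-4)a$, which lies
in $K[X,Y]$.\qed

\begin{Remark}\label{R:frob}
  For completeness we record \cite[Theorem 1.3]{KMS}, with essentially the
  proof given there. Let $p>0$, let $f(X)=f_0(X^p)$ and $g(X)=g_0(X^p)$ be
  non-constant, and let $q$ be an irreducible factor of $f(X)-g(Y)$ of degree
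  at most $2$. Write $q^{(p)}$ for $q$ with all coefficients raised to the
  $p$-th power. \emph{Then $q^{(p)}$ divides $f_0(X)-g_0(Y)$, or else $p=2$,
  $q$ is a constant times $X^2-aY^2-b$ with $a,b\in K$, and
  $g(X)=f_0(aX^2+b)$.} (The arXiv version of \cite{KMS} has $q$ in place of
  $q^{(p)}$. The example $f=X^p$, $g=c^pX^p$, $q=X-cY$ with $c^p\ne c$ shows
  that the twist is needed.)

  Indeed, $f(X)-g(Y)=R^p$, where $R\in\bar K[X,Y]$ and
  $R^{(p)}=f_0(X)-g_0(Y)$. If $q$ is squarefree over $\bar K$, then $q$ divides
  $R$, so $q^{(p)}$ divides $R^{(p)}$. If not, then $q$ is a constant times
  $(X-uY-v)^2$ with $u,v\in\bar K$. For $p\ne2$ this would give $u,v\in K$,
  although $q$ is irreducible. So $p=2$ and $q$ has the stated form. Finally,
  $g(Y)-f_0(aY^2+b)$ is a multiple of $q$ in which $X$ does not occur, hence
  it vanishes.
\end{Remark}

\begin{thebibliography}{9}
\bibitem{BKN} A.~Behajaina, J.~K\"onig, D.~Neftin, \emph{The
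    Davenport--Lewis--Schinzel problem on the reducibility of $f(X)-g(Y)$},
  arXiv:2603.27728 (2026).
\bibitem{Bilu} Y.~Bilu, \emph{Quadratic factors of $f(x)-g(y)$}, Acta Arith.
  \textbf{90} (1999), 341--355.
\bibitem{BKP} M.~Buchacher, M.~Kauers, G.~Pogudin, \emph{Separating variables
    in bivariate polynomial ideals}, Proceedings of ISSAC 2020;
  arXiv:2002.01541.
\bibitem{FM} M.~D.~Fried, R.~E.~MacRae, \emph{On curves with separated
    variables}, Math. Ann. \textbf{180} (1969), 220--226.
\bibitem{KMS} M.~Kulkarni, P.~M\"uller, B.~Sury, \emph{Quadratic factors of
    $f(X)-g(Y)$}, Indag. Math. (N.S.) \textbf{18} (2007), 233--243. Quoted
  from arXiv:math/0610549.
\bibitem{Turnwald} G.~Turnwald, \emph{On Schur's conjecture}, J. Austral. Math.
  Soc. Ser.~A \textbf{58} (1995), 312--357.
\end{thebibliography}
\end{document}
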